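\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{AssA}{Assumption (A)}
\newtheorem*{AssB}{Assumption (B)}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\Cc{\mathcal{C}}\def\Gc{\mathcal{G}}\def\Hc{\mathcal{H}}\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}\def\Qc{\mathcal{Q}}\def\Sc{\mathcal{S}}\def\Wc{\mathcal{W}}
\def\bw{\mathbf{w}}\def\bB{\mathbf{B}}\def\fa{\mathfrak{a}}\def\eps{\varepsilon}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\num}{num}
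\DeclareMathOperator{\disc}{disc}
\allowdisplaybreaks

\begin{document}

\title{Master Bellman equation for decentralized control:\\
Uniqueness of viscosity solutions\\ on the space of information structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider continuous-time stochastic control problems, possibly of McKean-Vlasov type, in which several agents maximize a common reward and each observes only a private signal and a public one. Partially observed teams belong to this class, and so does mean field control when the common noise is hidden from the players. The agents' information is not nested, so the usual reduction to a conditional law of the state is unavailable. We show that a Bellman equation can be written for the information structure itself, taken up to relabelling of the observations. The resulting space of multipartite graphons is independent of time, is compact under a moment bound, and admits no further reduction. We prove a comparison theorem for Crandall-Lions viscosity solutions of this second-order equation, and conclude that the value function is its unique solution. Volatilities may be degenerate, controlled and law-dependent, and no convexity is assumed. The proof rests on two facts. Every such decentralized problem is a limit of classical, fully observed, finite-dimensional control problems on quasirandom hypergraphs of cloned agents. Moreover, a decentralized decision can be turned into a Lipschitz feedback by recording it in scenarios of very small probability.
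\end{abstract}

\section{Introduction}

Dynamic programming turns a mean field control problem into a partial differential equation whose space variable is a probability measure, the Master Bellman equation. Cosso, Gozzi, Kharroubi, Pham and Rosestolato \cite{CGKPR} addressed uniqueness of its Crandall-Lions viscosity solutions in the second-order case, using the value of a cooperative $n$-player game as a test function. The theory has since been extended to common noise \cite{CTQ,BCEQTZ}, nonconvex Hamiltonians \cite{DJS}, semicontinuous solutions \cite{BEHZ1} and state- and law-dependent common noise \cite{BEHZ2}. Related equations describe control under partial observation \cite{BCFP,FPR}. In all these works the information is \emph{nested}: either every player sees the common noise in addition to his own state, or a single controller does all the observing. This is what makes one conditional law a sufficient statistic.

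The hypothesis fails in many of the systems that mean field control is meant to describe. Firms, vehicles or sensors receive noisy signals of their own, and see neither the aggregate shock nor the distribution of the population. Each must then forecast the actions of the others, who are forecasting his. Such \emph{non-classical} information has been a basic difficulty of stochastic control since Witsenhausen's counterexample \cite{W68}. In discrete time, dynamic programming can be recovered by taking as state the joint law of the system and of all private histories \cite{W73,NMT}; this space grows with the horizon unless memories are bounded in advance. In continuous time there are optimality conditions of maximum principle type \cite{CA}, existence and approximation theorems \cite{PY}, and a forward-backward system for agents with finite-dimensional memories \cite{TK}. Mean field limits of decentralized teams are studied in \cite{SSY,CHFK} and in \cite{BK}, where the agents observe a common hidden state through private channels. To our knowledge, no partial differential equation has been shown to characterize the value of these problems when memory is unrestricted.

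This paper gives such a characterization, for any number $K$ of agents with private and public Brownian signals and with McKean-Vlasov interactions. At a given time the state of the system is a function of $K+1$ independent variables, namely the private histories and a hidden remainder. We identify two such functions when they have the same finite samples, as in the theory of graph limits, and call an equivalence class an \emph{information structure}. Our results are the following.
\begin{enumerate}[a)]
\item The value is a continuous function of the information structure, and it is the unique viscosity solution of a second-order Bellman equation (Theorem \ref{T:Comp} and Corollary \ref{C:Uniq}). The test functions are intrinsic: they are expectations of smooth functions of finite samples.
\item The value is the limit of the values of \emph{classical} finite-dimensional control problems (Theorem \ref{T:Conv}). It is also the infimum of the classical supersolutions (Corollary \ref{C:Dual}), so these certify global near-optimality although the team problem is not convex.
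\item The state space is minimal: different information structures are told apart by some control problem (Proposition \ref{P:Min}). The agents' hierarchies of beliefs are not a sufficient statistic (Remark \ref{R:Hier}).
\item For mean field control with hidden common noise, the solution is the limit of the cooperative $n$-player game with private signals (Theorem \ref{T:nPlayer}).
\end{enumerate}

As in \cite{CGKPR}, we follow Lions \cite{L83} and compare each semisolution with the value function. The two halves of that argument need new tools. For subsolutions, we replace each agent by many clones and the state by many scenarios, each scenario being assigned one clone of every agent. A planner who sees \emph{everything} controls the clones, but a clone must play the same action in all its scenarios. If the assignment is quasirandom, the planner gains nothing in the limit from his knowledge. The static form of this fact is close to the sampling theorem for dense constraint satisfaction problems \cite{AFKK}. For a single partially observed controller, particles sharing one control are used in \cite{BT}. To treat controlled volatilities uniformly in the number of clones, we read the noise from one tape per action, a device familiar from bandit problems \cite{M87}. The smoothing of the planner's value is a variant of Krylov's shaking of the coefficients \cite{K00}, and the dual formula is in the spirit of \cite{FV}.

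For supersolutions, the obstacle is that an agent's decision need not be a function of the information structure. A difficulty of this kind led to a strengthened notion of supersolution in \cite{CTQ,BCEQTZ}. We keep the standard notion. Instead we perturb the state on a hidden event of tiny probability, moving it to a remote point that encodes the decisions. Each agent can then read his decision from his own belief.

The compactness of the state space adapts the theorem of Lov\'asz and Szegedy \cite{LS}, which rests on the weak regularity lemma \cite{FK}; see \cite{ADW} for probability-valued graphons and \cite{Zhao} for the role of linear hypergraphs. Compactness relies on the independence of the private sources under the reference probability. For general information structures it fails in the value-based metric of \cite{GPR}.

Three limitations should be kept in mind. We do not treat signals shared by some but not all of the agents. The coefficient of an agent's private noise may depend on his own action only, and that of the public noise is uncontrolled. Finally, the equation of \cite{CGKPR} is the restriction of ours to an invariant subset (Remark \ref{R:Wass}), and we claim no comparison for functions defined on that subset alone.

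Section \ref{S:Pb} describes the control problem and the state space. Section \ref{S:HJB} introduces the equation. Section \ref{S:Compact} treats compactness, continuity and minimality. Section \ref{S:Comp} proves the comparison theorem. Appendix \ref{S:App} contains the finite-dimensional approximations; its first three subsections use only the definitions, Proposition \ref{P:SDE}, Remark \ref{R:Bdd} and It\^o's formula.

\section{Decentralized mean field control problem}\label{S:Pb}

\paragraph{Probabilistic setting and control processes.}
Fix $T>0$, integers $d,m,K\geq1$ and compact metric spaces $A_1,\dots,A_K$, and put $A=A_1\times\dots\times A_K$. Let $(\Omega,\P)$ be the canonical product space with coordinates
\[
\omega_k=(U^k,B^k),\quad k=0,\dots,K,\qquad\qquad\omega_c=B^c .
\]
The \emph{labels} $U^k$ are uniform on $[0,1]$, the $B^k$ and $B^c$ are $m$-dimensional Brownian motions, and all are independent. Agent $k\in\{1,\dots,K\}$ knows $U^k$ and observes $B^k$ and $B^c$. Nobody observes $\omega_0$. A \emph{control} is a process $\alpha=(\alpha^1,\dots,\alpha^K)$ such that $\alpha^k$ is $A_k$-valued and progressively measurable for the filtration of $(U^k,B^k,B^c)$. It is \emph{simple} if it takes finitely many values and is constant on the intervals of a uniform time grid. Simple controls are dense for convergence in measure \cite[Lemma 3.2.6]{K80}.

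We write $\|\cdot\|$ for the $L^2$ norm. For a square-integrable $X\colon\Omega\to\R^d$ let $\mu[X]=(\mu^1[X],\dots,\mu^K[X],\mu^c[X])$, where
\[
\mu^k[X]=\Law(X\,|\,\omega_k,\omega_c),\qquad\mu^c[X]=\Law(X\,|\,\omega_c).
\]
If $X$ is determined by the labels and the noises up to time $s$, these are the beliefs at time $s$ of agent $k$ and of the public. We equip $\Pc_2(\R^d)^{K+1}$ with the sum $\Wc$ of the Wasserstein distances $\Wc_2$. Then
\begin{equation}\label{Wlip}
\|\Wc(\mu[X],\mu[X'])\|\leq(K+1)\|X-X'\| .
\end{equation}

\paragraph{Assumptions and state equation.}
The drift $b$, the volatilities $\sigma_0,\dots,\sigma_K,\sigma_c$ and the running reward $f$ are functions of $(x,\mu,a)\in\R^d\times\Pc_2(\R^d)^{K+1}\times A$. The terminal reward $g$ is a function of $(x,\mu)$. Time can be included as a coordinate of $x$. We set
\[
\kappa=(b,\sigma_0,\dots,\sigma_K,\sigma_c),\qquad\bB_s=(s,B^0_s,\dots,B^K_s,B^c_s),\qquad w(x)=\exp\big(2\sqrt{1+|x|^2}\big).
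\]

\begin{AssA}
The map $\kappa$ is bounded and Lipschitz. For $1\leq k\leq K$, $\sigma_k$ depends on $a$ only through $a_k$, and $\sigma_c$ does not depend on $a$.
\end{AssA}

\begin{AssB}
The maps $w^{-1/2}f$ and $w^{-1/2}g$ are bounded and Lipschitz.
\end{AssB}

\noindent Both assumptions are in force throughout. Let $\Xi$ be the set of random variables $\xi=\xi(U^0,\dots,U^K)$ in $\R^d$ with $\bw(\xi):=\E[w(\xi)]<\infty$. Note that $\bw\geq1$. The state equation is
\begin{equation}\label{SDE}
X_s=\xi+\int_0^s\kappa(X_r,\mu[X_r],\alpha_r)\,d\bB_r ,
\end{equation}
where $\kappa\,d\bB=b\,dr+\sum_k\sigma_k\,dB^k$.

\begin{Proposition}\label{P:SDE}
Equation \eqref{SDE} has a unique solution, and
\begin{equation}\label{Mom}
\E[w(X_s)]\leq C\bw(\xi),\qquad s\leq T,
\end{equation}
where $C$ depends on $\kappa$ only through $\sup|\kappa|$. If $dX'=(\kappa(X',\mu[X'],\alpha)+\rho)\,d\bB$ for an adapted process $\rho$, then
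\begin{equation}\label{Stab}
\sup_{s\leq T}\|X_s-X'_s\|^2\leq C\Big(\|\xi-X'_0\|^2+\int_0^T\|\rho_s\|^2ds\Big).
\end{equation}
\end{Proposition}
\begin{proof}
By \eqref{Wlip}, the usual Picard iteration and Gronwall's lemma apply. Estimate \eqref{Mom} follows from It\^o's formula, since the first two derivatives of $w$ are bounded by $Cw$.
\end{proof}

\paragraph{Reward functional and lifted value function.}
As the data do not depend on time, we start every problem at time $0$ and let $t$ fix the horizon:
\[
J(t,\xi,\alpha)=\E\bigg[\int_0^{T-t}f(X_s,\mu[X_s],\alpha_s)\,ds+g(X_{T-t},\mu[X_{T-t}])\bigg],\qquad V(t,\xi)=\sup_\alpha J(t,\xi,\alpha).
\]
By \eqref{Mom}, $|V|\leq C\bw^{1/2}$.

\begin{Remark}\label{R:Bdd}
We say that the rewards are \emph{bounded} if $f$ and $g$ are bounded and Lipschitz. Multiplying $f$ and $g$ by $\min(1,jw^{-1/2})$ gives bounded rewards which differ from them by at most $Cw/j$. This changes $J$ and $V$ by at most $C\bw/j$. Together with \eqref{Stab}, it follows that $J$ is continuous in $\alpha$ for convergence in measure, so that simple controls suffice in the definition of $V$.
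\end{Remark}

\paragraph{Two examples.}
The private signals in \eqref{SDE} are plain Brownian motions. Observations of the state are brought to this form by Girsanov's theorem, as in \cite{CA,PY}. The data of both examples are bounded and Lipschitz.

\emph{Partially observed teams.} A state $S$ in $\R^{d-1}$ is observed through $Y^1,\dots,Y^K,Y^c$:
\[
dS=b_0(S,\alpha)ds+\varsigma_0(S,\alpha)dB^0,\quad dY^k=h_k(S,\alpha^k)ds+dW^k,\quad dY^c=h_c(S)ds+dW^c .
\]
Agent $k$ sees $Y^k$ and $Y^c$. Under the reference probability $Y^k=B^k$ and $Y^c=B^c$, and the physical probability has density $e^Z$, where $dZ=\sum_k(h_k\cdot dB^k-\frac12|h_k|^2ds)$. The pair $X=(S,Z)$ satisfies (A). A reward $f_0(S,\alpha)$ becomes $e^Zf_0(S,\alpha)$, which satisfies (B). Correlated prior information is described by $Z_0$.

\emph{Mean field control with hidden common noise.} A representative player sees only his label $U^1$ and a signal $Y$, where
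\begin{equation}\label{Ex2}
\begin{aligned}
dS&=b_0(S,\pi,\alpha)ds+\varsigma_0(S,\pi,\alpha)dB^0+\varsigma_2(S,\pi)dB^2,\qquad S_0=\xi_0(U^0,U^1,U^2),\\
dY&=h(S,\pi,\alpha)ds+dW,\hspace{4.1cm}\pi_s=\Law(S_s\,|\,U^2,B^2).
\end{aligned}
\end{equation}
The rewards are $f_0(S,\pi,\alpha)$ and $g_0(S,\pi)$, and $\pi$ carries the bounded Lipschitz metric $\mathrm d$. We take $K=2$ and give the common noise to a fictitious agent $2$ who has a single action. With $Y=B^1$, $X=(S,Z)$ and $Z_0=0$ as above, $\pi_s$ is the first marginal of $e^z\mu^2[X_s]$. Moreover $\mu^2[X_s]$ stays in the set
\[
\big\{\nu\colon\ \nu(e^z)=1,\ \nu(e^{2z})\leq e^{T\sup|h|^2}\big\}.
\]
On this set the map from $\nu$ to $\pi$ is Lipschitz from $\Wc_2$ to $\mathrm d$, by the Cauchy-Schwarz inequality. We extend the data from this set to bounded Lipschitz functions, without increasing $\sup|h|$. Then (A) and (B) hold, and $V(0,(\xi_0,0))$ is the value of \eqref{Ex2}.

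\paragraph{Information structures.}
A \emph{design} is a nonempty finite set $D$ with equivalence relations $\sim_1,\dots,\sim_K$ such that two distinct elements are related by at most one of them. In other words, $D$ is the edge set of a linear $K$-partite hypergraph. Its elements are called \emph{scenarios}, and the classes of $\sim_k$ are the \emph{clones} of agent $k$. Let $\sim_0$ be equality, and let $\sim_c$ relate all pairs.

For each $k\in\{0,\dots,K,c\}$, attach an independent copy of $\omega_k$ to every class of $\sim_k$. Each scenario $e$ then receives a point $\omega_e\in\Omega$ of law $\P$. For a random variable $X$ on $\Omega$ we put $X_e=X(\omega_e)$, and call $X^D=(X_e)_{e\in D}$ its \emph{sample}.

\begin{Definition}
We write $\xi\simeq\xi'$ if $\xi^D$ and $\xi'^D$ have the same law for every design $D$. The space of \textbf{information structures} is $\Sc=\Xi/\!\simeq$. It carries the metrizable topology of convergence in law of all samples. We put $\Sc_R=\{\xi\in\Sc\colon\bw(\xi)\leq R\}$.
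\end{Definition}

\noindent We use the same letter for a class and for its representatives. A function of $K+1$ independent random elements, with atomless laws on Polish spaces, becomes a function of $K+1$ labels through Borel isomorphisms, and we use it as such. In particular, for fixed $\omega_c$ the random variable $X_s$ is a function of the histories $(U^k,B^k|_{[0,s]})$, $k=0,\dots,K$. Its class $[X_s]\in\Sc$ depends on $B^c|_{[0,s]}$ only, so it is known to all the agents.

\paragraph{Law invariance property and dynamic programming principle.}

\begin{Theorem}\label{T:Inv}
If $\xi\simeq\xi'$, then $V(t,\xi)=V(t,\xi')$.
\end{Theorem}
\begin{proof}
Theorem \ref{T:Conv} expresses $V(t,\xi)$ through the laws of the samples of $\xi$.
\end{proof}

\noindent The \emph{value function} $v\colon[0,T]\times\Sc\to\R$ is the function induced by $V$. Its terminal value is $G(\xi):=\E[g(\xi,\mu[\xi])]$.

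\begin{Theorem}\label{T:DPP}
For $0\leq t\leq t+h\leq T$ and $\xi\in\Xi$,
\[
v(t,\xi)=\sup_\alpha\E\bigg[\int_0^hf(X_s,\mu[X_s],\alpha_s)\,ds+v(t+h,[X_h])\bigg].
\]
\end{Theorem}
\begin{proof}
Fix $B^c|_{[0,h]}$ and regard the histories up to time $h$ as labels. Then $X_h$ is an initial condition and $\alpha_{h+\cdot}$ is a control. By uniqueness for \eqref{SDE}, the conditional reward after time $h$ is $J(t+h,X_h,\alpha_{h+\cdot})$. This gives the inequality $\leq$. Conversely, fix a dense sequence of controls, and after time $h$ use the first one that is $\eps$-optimal for $X_h$. Its index is a measurable function of $B^c|_{[0,h]}$, so the concatenation is a control.
\end{proof}

\section{Master Bellman equation}\label{S:HJB}

\paragraph{Test functions and It\^o's formula.}

\begin{Definition}
A \textbf{test function} on $[0,s]$ is a map $\varphi(t,\xi)=\E[\phi(t,\xi^D)]$, where $D$ is a design, $\phi\in C^{1,2}([0,s]\times(\R^d)^D)$, and $\phi$ and its derivatives are bounded by $C\sum_ew(x_e)$. We call $\varphi$ \textbf{bounded} if $\phi$ and its derivatives are bounded.
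\end{Definition}

\noindent Taking disjoint unions of designs, we see that test functions form a vector space. This space contains $c(t)\bw(\xi)$ for $c\in C^1$. Bounded test functions are continuous on $[0,s]\times\Sc$.

Given constant coefficients $\beta_e=(b_e,\sigma_{0,e},\dots,\sigma_{K,e},\sigma_{c,e})$, $e\in D$, the generator of the system $dX_e=\beta_e\,d\bB_e$ is
\begin{equation}\label{Lbeta}
L^\beta\phi=\sum_eb_e\cdot\partial_{x_e}\phi+\frac12\sum_{k\in\{0,\dots,K,c\}}\ \sum_{e\sim_ke'}\tr\big(\sigma_{k,e}^\top\,\partial^2_{x_ex_{e'}}\phi\ \sigma_{k,e'}\big).
\end{equation}
A \emph{decision rule} is an $A$-valued random variable $\fa=(\fa_1(U^1),\dots,\fa_K(U^K))$. We define
\begin{align*}
\Lc^\fa\varphi(t,\xi)&=\E\big[L^\beta\phi(t,\xi^D)\big],\qquad\text{with }\beta=\kappa(\xi,\mu[\xi],\fa)^D,\\
H[\varphi](t,\xi)&=\sup_{\xi'\simeq\xi}\ \sup_\fa\Big\{\Lc^\fa\varphi(t,\xi')+\E\big[f(\xi',\mu[\xi'],\fa)\big]\Big\}.
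\end{align*}
Thus $H[\varphi]$ is a function on $[0,s]\times\Sc$. The supremum over representatives includes rules with private randomization.

\begin{Theorem}[It\^o's formula]\label{T:Ito}
Let $X$ solve \eqref{SDE}, put $\beta_r=\kappa(X_r,\mu[X_r],\alpha_r)^D$, and let $\varphi$ be a test function on $[0,s]$. For $t+h\leq s$,
\[
\E\big[\varphi(t+h,[X_h])\big]=\varphi(t,\xi)+\int_0^h\E\big[(\partial_t+L^{\beta_r})\phi(t+r,X_r^D)\big]dr .
\]
\end{Theorem}
\begin{proof}
The left-hand side is $\E[\phi(t+h,X^D_h)]$, and $dX_e=\beta_{r,e}\,d\bB_e$. We apply the finite-dimensional It\^o formula. We have $w(X_r)\leq w(\xi)e^{2\sup_r|X_r-\xi|}$, and the conditional moments of the last factor given the labels are bounded. Hence the stochastic integrals are martingales.
\end{proof}

\noindent The same bound shows that the variables $w(X_r)$ are uniformly integrable as $r$ and $\alpha$ vary. Hence $(\partial_t+\Lc^\fa)\varphi$ is the derivative at $h=0$ of $\E[\varphi(t+h,[X_h])]$ under the constant control $\fa$. In particular it does not depend on the choice of $(D,\phi)$.

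For fixed $\omega_c$, $\alpha_r$ is a decision rule for the representative $X_r$. So if $\partial_t\varphi+H[\varphi]\leq\eps\bw$ on $[0,s]\times\Sc$, then by \eqref{Mom} every control satisfies
\begin{equation}\label{Verif}
\E\bigg[\int_0^{s-t}f(X_r,\mu[X_r],\alpha_r)\,dr+\varphi(s,[X_{s-t}])\bigg]\leq\varphi(t,\xi)+C\eps\bw(\xi).
\end{equation}

\paragraph{Viscosity solutions.}
The Master Bellman equation is
\begin{equation}\label{HJB}
\begin{cases}
\partial_tu(t,\xi)+H[u](t,\xi)=0,&(t,\xi)\in[0,T)\times\Sc,\\
u(T,\xi)=G(\xi),&\xi\in\Sc .
\end{cases}
\end{equation}
Let $\Cc$ be the set of functions $u\colon[0,T]\times\Sc\to\R$ which are continuous on every $[0,T]\times\Sc_R$ and satisfy $|u|\leq C\bw^{1/2}$ for some $C$.

\begin{Definition}
A function $u\in\Cc$ is a \textbf{viscosity subsolution} of \eqref{HJB} if $u(T,\cdot)\leq G$ and
\[
\partial_t\varphi(t,\xi)+H[\varphi](t,\xi)\geq0
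\]
whenever $t<s\leq T$, $\varphi$ is a test function on $[0,s]$, and $u-\varphi$ attains its maximum over $[0,s]\times\Sc$ at $(t,\xi)$. A \textbf{supersolution} is defined with minima and reversed inequalities. A \textbf{solution} is both.
\end{Definition}

\begin{Remark}\label{R:Wass}
Let $K=1$ and $\sigma_0=\sigma_c=0$. The structures $\xi=\xi(U^1)$, in which the agent knows the state, form an invariant set. They are determined by $\mu=\Law(\xi)$, and on them the test functions have the form $\int\phi\,d\mu^{\otimes n}$. There
\[
H[\varphi]=\int\sup_{a\in A}\Big\{f+b\cdot\partial_\mu\varphi+\tfrac12\tr(\sigma_1\sigma_1^\top\partial_x\partial_\mu\varphi)\Big\}d\mu,
\]
which is the Hamiltonian of \cite{CGKPR}. For $K=2$, $\Sc$ is a space of bipartite probability-graphons.
\end{Remark}

\begin{Theorem}\label{T:Exist}
The value function $v$ is a viscosity solution of \eqref{HJB}.
\end{Theorem}
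\begin{proof}
That $v\in\Cc$ is Proposition \ref{P:Cont} below. Let $v-\varphi$ have a maximum at $(t,\xi)$. By Theorems \ref{T:DPP} and \ref{T:Ito},
\[
0\leq\sup_\alpha\frac1h\int_0^h\E\big[(\partial_t+L^{\beta_r})\phi(t+r,X_r^D)+f(X_r,\mu[X_r],\alpha_r)\big]dr .
\]
We have $X_r\to\xi$ in $L^2$ uniformly in $\alpha$, and the $w(X_r)$ are uniformly integrable. So we may replace $(t+r,X_r)$ by $(t,\xi)$ everywhere, with an error that vanishes as $h\to0$. For fixed $\omega_c$, $\xi$ is trivially a function of the histories up to time $r$, and $\alpha_r$ is a decision rule for this representative. The integrand is therefore at most $(\partial_t\varphi+H[\varphi])(t,\xi)+o(1)$. At a minimum, take any representative and any constant control $\fa$ in Theorem \ref{T:DPP}, divide by $h$, and let $h\to0$.
\end{proof}

\section{Compactness of the space of information structures}\label{S:Compact}

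Compactness takes the place of the smooth variational principle of \cite{CGKPR}; exponential moments serve the same purpose in \cite{BIRS}. For $\xi\in\Xi$, a bounded Borel function $\phi$ on $\R^d$ and $F\in L^1([0,1]^K)$, put
\[
\xi_\phi(u)=\int_0^1\phi(\xi(u_0,u))\,du_0,\qquad\|F\|_\square=\sup_{|\chi_k|\leq1}\bigg|\int_{[0,1]^K}F(u)\prod_{k=1}^K\chi_k(u_k)\,du\bigg| .
\]
We say that $\xi_n\to\xi$ \emph{in cut norm} if $\|(\xi_n)_\phi-\xi_\phi\|_\square\to0$ for every $\phi\in C_b(\R^d)$. By approximation, the same then holds when $\phi$ is the indicator of a set whose boundary is null for $\Law(\xi)$.

\begin{Lemma}\label{L:Compact}
Convergence in cut norm implies convergence in $\Sc$. Every sequence in $\Sc_R$ has a subsequence with representatives that converge in cut norm to an element of $\Sc_R$. In particular, $\Sc_R$ is compact.
\end{Lemma}
\begin{proof}
\emph{Step I. Convergence of the samples.} Integrating out the hidden labels gives
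\begin{equation}\label{Dens}
\E\prod_{e\in D}\phi_e(\xi_e)=\E\prod_{e\in D}\xi_{\phi_e}(U^1_e,\dots,U^K_e).
\end{equation}
Replace $\xi$ by $\xi_n$ in one factor $e$ at a time, and freeze the labels of the clones that do not contain $e$. Every other factor then depends on at most one of $U_e^1,\dots,U_e^K$. So, for $|\phi_e|\leq1$, the total change is at most $\sum_e\|(\xi_n)_{\phi_e}-\xi_{\phi_e}\|_\square$.

\emph{Step II. Extraction of a subsequence.} Let $(\phi_j)$ be dense in the unit ball of $C(\bar\R^d)$, where $\bar\R^d$ is the one-point compactification. For a finite partition $\Qc$ of $[0,1]$, let $F_\Qc$ be the average of $F$ over the boxes of $\Qc^K$. If $\|F-F_\Qc\|_\square>1/l$, this is witnessed by functions $\chi_k$ with values $\pm1$. Refining $\Qc$ by their level sets increases $\|F_\Qc\|^2$ by at least $l^{-2}$. Hence there are integers $q_l$, independent of $n$, and partitions $\Qc_{n,l}$ such that
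\[
\big\|(\xi_n)_{\phi_j}-((\xi_n)_{\phi_j})_{\Qc_{n,l}}\big\|_\square\leq1/l,\qquad j\leq l,
\]
where $\Qc_{n,l}$ splits each set of $\Qc_{n,l-1}$ into $q_l$ possibly empty parts.

After a measure-preserving change of labels, the sets of $\Qc_{n,l}$ with $l\leq n$ are intervals in lexicographic order. Along a subsequence, the lengths of all these intervals converge, and so do the restrictions of $\Law(\xi_n;(U^1,\dots,U^K)\in\text{box})$ to all boxes, as measures on $\bar\R^d$. The averaged kernels therefore converge, for each $l$, to a step function $W_l\colon[0,1]^K\to\Pc(\bar\R^d)$. Each $(W_l(\phi_j))_l$ is a bounded martingale, so $W_l$ converges almost everywhere to a kernel $W$. For $l\geq j$,
\[
\limsup_n\|(\xi_n)_{\phi_j}-W(\phi_j)\|_\square\leq1/l+\|W_l(\phi_j)-W(\phi_j)\|_{L^1},
\]
and the right-hand side tends to $0$ as $l\to\infty$. The bound $\bw(\xi_n)\leq R$ gives tightness. Thus $W$ is carried by $\R^d$, $\int W(w)\,du\leq R$, and the convergence extends to $C_b(\R^d)$. It remains to write $W(u)=\Law(\xi(U^0,u))$.
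\end{proof}

\begin{Proposition}\label{P:Cont}
The value function belongs to $\Cc$.
\end{Proposition}
\begin{proof}
By Remark \ref{R:Bdd} we may assume bounded rewards. Then $|v(t,\xi)-v(t',\xi)|\leq C|t-t'|^{1/2}$, so we may fix $t$.

\emph{Step I. Upper semicontinuity.} Let $\varphi$ be given by Corollary \ref{C:Super} at $(t,\xi)$. By \eqref{Verif}, $v\leq\varphi+C\eps R$ on $\Sc_R$. Since $\varphi$ is continuous and $\varphi(t,\xi)\leq v(t,\xi)+\eps$, the claim follows.

\emph{Step II. Lower semicontinuity.} Let $\xi_n\to\xi$ in $\Sc_R$. By Lemma \ref{L:Compact} and Theorem \ref{T:Inv}, we may pass to a subsequence and assume convergence in cut norm. It suffices to show that $J(t,\xi_n,\alpha)\to J(t,\xi,\alpha)$ for a simple control $\alpha$.

We use the Euler schemes of Lemma \ref{L:Scheme}, on a grid refining that of $\alpha$. By items (i) and (ii) of that lemma, and with an arbitrarily small error uniform in $n$, we may replace $J$ by the reward of a scheme in which the initial state and the Brownian increments are rounded to finitely many values. We choose the cells $Q$ used to round the initial state with boundaries null for $\Law(\xi)$.

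Fix $\omega_c$ and an integer $l$. Let $\zeta^0$ list the rounded initial state and the rounded increments of $B^0$. For $k\geq1$, let $\zeta^k$ list the first $l$ binary digits of $U^k$, the actions of agent $k$ and the rounded increments of $B^k$. Let $W_l(Q)$ be the average of $\xi_{1_Q}$ over the dyadic boxes of side $2^{-l}$. Let $\pi$ be the law of $\zeta$ when the rounded initial state is drawn from $W_l$. Starting from $\xi_n$, condition \eqref{TV} holds with
\[
\eta=|Z|\max_Q\|(\xi_n)_{1_Q}-\xi_{1_Q}\|_\square+\sum_Q\|\xi_{1_Q}-W_l(Q)\|_{L^1}.
\]
Indeed, for each $z\in Z$, the first term bounds the expectation of $((\xi_n)_{1_Q}-\xi_{1_Q})\,\chi\prod_{j\geq1}1_{\zeta^j=z^j}$ for any $\chi=\chi(\omega_k)$ with $|\chi|\leq1$, as one sees by integrating out the Brownian motions. Starting from $\xi$, only the second term is present. The constant in Lemma \ref{L:Scheme}(iii) does not depend on $l$. We conclude by letting $n\to\infty$ and then $l\to\infty$.
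\end{proof}

\noindent The next result shows that $\Sc$ retains nothing superfluous. It is related to the comparison of information structures for teams \cite{LRS} and to the description of graphons by their quotients \cite{BCLSV}.

\begin{Proposition}\label{P:Min}
Suppose that $(\xi,0)$ and $(\xi',0)$ have the same value in every problem on $\R^d\times\R^K$ satisfying (A) and (B). Then $\xi\simeq\xi'$. Consequently, the topology of $\Sc_R$ is the weakest one for which all these values are continuous.
\end{Proposition}
\begin{proof}
Write $U=(U^1,\dots,U^K)$. Take $A_k=[0,1]$, $b=(0,a/T)$, zero volatilities, $f=0$, and $g=-\min\{1,\Wc_2(\mu^c,\Law(\xi,U))\}$. The value at $(0,(\xi,0))$ is $0$, hence so is the value at $(0,(\xi',0))$. This yields $Y_n=(Y_n^1(\omega_1),\dots,Y_n^K(\omega_K))$ such that $(\xi',Y_n)\to(\xi,U)$ in law. For $\phi\in C_b(\R^d)$ and $\psi\in C([0,1]^K)$ we get
\[
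\E[\xi'_\phi(U)\psi(Y_n)]\to\E[\xi_\phi(U)\psi(U)],\qquad\|\psi(Y_n)\|\to\|\psi\| .
\]
Hence $\|\xi_\phi\|\leq\|\xi'_\phi\|$, and equality holds by symmetry. Expanding the square now gives $\|\xi'_\phi(U)-\psi(Y_n)\|\to\|\xi_\phi-\psi\|$.

Given a design and $|\phi_e|\leq1$, choose continuous $|\psi_e|\leq1$ with $\|\xi_{\phi_e}-\psi_e\|\leq\eps$. Since $\E\prod_e\psi_e(Y_{n,e})\to\E\prod_e\psi_e(U_e)$, the quantities \eqref{Dens} for $\xi$ and $\xi'$ differ by at most $2|D|\eps$. So $\xi\simeq\xi'$. The last assertion follows from compactness and Proposition \ref{P:Cont}.
\end{proof}

\begin{Remark}\label{R:Hier}
Let two agents see independent uniform elements $i,j$ of $\mathbb Z/4\mathbb Z$. Put $\xi=(-1)^{i-j}$. Put $\xi'=1$ if $i-j\in\{0,1\}$, and $\xi'=-1$ otherwise. In both structures each agent always regards $\pm1$ as equally likely, so all hierarchies of beliefs in the sense of \cite{MZ} coincide. Take $\kappa=0$, $g=0$, $A_k=\{\pm1\}$ and $f=xa_1a_2$. The value for $\xi$ is $T$. For $\xi'$, with $p_i=(\fa_1(i)-\fa_1(i+2))/2$ and $q_j=(\fa_2(j)-\fa_2(j+2))/2$, the expected running reward is $\frac14(p_0q_0+p_1q_0+p_1q_1-p_0q_1)$. Its maximum is $\frac12$, so the value is $T/2$.
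\end{Remark}

\section{Comparison theorem and uniqueness}\label{S:Comp}

\begin{Lemma}\label{L:Max}
There is $C_0$, depending on $\kappa$ only through $\sup|\kappa|$, with the following property. Let $\eps>0$ and let $\varphi$ be a bounded test function on $[0,s]$.
\begin{enumerate}[\upshape(i)]
\item If $u$ is a subsolution, $\partial_t\varphi+H[\varphi]\leq\eps\bw$ and $u(s,\cdot)\leq\varphi(s,\cdot)+\eps\bw$, then $u\leq\varphi+C_0\eps\bw$ on $[0,s]\times\Sc$.
\item If $u$ is a supersolution, $\partial_t\varphi+H[\varphi]\geq-\eps\bw$ and $u(s,\cdot)\geq\varphi(s,\cdot)-\eps\bw$, then $u\geq\varphi-C_0\eps\bw$ on $[0,s]\times\Sc$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $|\Lc^\fa\bw|\leq C_1\bw$. In case (i), the test function $\psi=\varphi+\eps e^{(C_1+2)(s-t)}\bw$ satisfies $\partial_t\psi+H[\psi]<0$. The function $u-\psi$ is nonpositive at time $s$ and negative outside some $[0,s]\times\Sc_R$. On this compact set it is upper semicontinuous, because $\bw$ is lower semicontinuous. If it were positive somewhere, it would attain its maximum at a time $t<s$, contradicting the subsolution property. Case (ii) is symmetric.
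\end{proof}

\begin{Theorem}[Comparison]\label{T:Comp}
Let Assumptions (A) and (B) hold. If $u_1$ is a viscosity subsolution and $u_2$ is a viscosity supersolution of \eqref{HJB}, then $u_1\leq v\leq u_2$ on $[0,T]\times\Sc$.
\end{Theorem}
\begin{proof}
\textsc{Step I.} \emph{Proof of $u_1\leq v$.} Let $\varphi$ be given by Corollary \ref{C:Super} at $(t,\xi)$. Lemma \ref{L:Max}(i) gives
\[
u_1(t,\xi)\leq\varphi(t,\xi)+C_0\eps\bw(\xi)\leq v(t,\xi)+\eps+C_0\eps\bw(\xi),
\]
and $\eps$ is arbitrary.

\medskip\noindent\textsc{Step II.} \emph{Proof of $v\leq u_2$.} We claim that for $t<s$, $\xi\in\Xi$ and every decision rule $\fa$ with finitely many values,
\begin{equation}\label{OneStep}
u_2(t,\xi)\geq\E\bigg[\int_0^{s-t}f(X_r,\mu[X_r],\fa)\,dr+u_2(s,[X_{s-t}])\bigg],
\end{equation}
where $X$ solves \eqref{SDE} with the constant control $\fa$. If $\alpha$ is a simple control, we may apply \eqref{OneStep} on each interval of its grid, conditionally on the past of $B^c$ and with the histories as labels. This gives $u_2(t,\xi)\geq J(t,\xi,\alpha)$, and then $u_2\geq v$. We prove \eqref{OneStep} in five substeps.

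\medskip\noindent\textsc{Substep II-a.} \emph{Approximation of the rewards.} Fix $\eps>0$, and a bounded Lipschitz $f_\eps$ with $|f-f_\eps|\leq\eps w$. The functions $\Psi(\xi')=\E[\psi(\xi'^D)]$, with $D$ a design and $\psi$ bounded and Lipschitz, form an algebra that contains the constants and separates the points of $\Sc$. We claim that one of them satisfies
\begin{equation}\label{SW}
|u_2(s,\cdot)-\Psi|\leq\eps\bw\quad\text{on }\Sc .
\end{equation}
Let $|u_2|\leq C_2\bw^{1/2}$. By the Stone-Weierstrass theorem, we can approximate $u_2(s,\cdot)$ within $\eps/2$ on $\Sc_R$. Compose this approximation with a real polynomial which, on its bounded range, is within $\eps/2$ of the truncation at $\pm C_2R^{1/2}$. The result $\Psi$ is within $\eps$ of $u_2(s,\cdot)$ on $\Sc_R$, and $|\Psi|\leq C_2R^{1/2}+\eps$ everywhere. For large $R$ this gives \eqref{SW}. From now on $\psi$ and $D$ are fixed.

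\medskip\noindent\textsc{Substep II-b.} \emph{Recording the decisions in the state.} Let $A'=A'_1\times\dots\times A'_K$ be a finite set containing the range of $\fa$. Enumerate it by $j\colon A'\to\{1,\dots,N\}$, and fix a unit vector $\mathrm e\in\R^d$. We may assume that the hidden label contains a second, independent uniform variable $\tilde U$ on which $\xi$ does not depend. For $R\geq1$ put $p=e^{-10NR}$, $x_a=5Rj(a)\mathrm e$, and
\[
\xi^R=\begin{cases}x_\fa&\text{if }\tilde U\leq p,\\ \xi1_{|\xi|\leq R}&\text{otherwise.}\end{cases}
\]
Then $\bw(\xi^R)\leq\bw(\xi)+e^2$, and $\xi^R\to\xi$ in $L^2$ as $R\to\infty$. Consequently $u_2(t,\xi^R)\to u_2(t,\xi)$.

For $a\in A'_k$, let $\chi_{k,a}\colon\R^d\to[0,1]$ be Lipschitz, equal to $1$ within distance $R$ of the set $\{x_{a'}\colon a'_k=a\}$, and equal to $0$ at distance $2R$ or more from it. The sets
\[
S_{k,a}=\big\{\nu\in\Pc_2(\R^d)\colon\ \nu(\chi_{k,a})\geq3p/4,\ \ \nu(\chi_{k,\bar a})\leq p/4\text{ for all }\bar a\neq a\big\},\qquad a\in A'_k,
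\]
are at positive $\Wc_2$-distance from each other. Hence there are Lipschitz functions $\gamma_{k,a}\geq0$ on $\Pc_2(\R^d)$ with $\sum_a\gamma_{k,a}^2=1$ and $\gamma_{k,a}=1$ on $S_{k,a}$. For instance, normalize the vector with entries $\prod_{\bar a\neq a}\min\{1,\mathrm{dist}(\cdot,S_{k,\bar a})\}$.

\medskip\noindent\textsc{Substep II-c.} \emph{The closed-loop system.} We evaluate $\gamma_{k,a}$ at $\mu^k$, and put $\gamma_a=\prod_k\gamma_{k,a_k}$ for $a\in A'$. Replace $B^0$ by independent Brownian motions $(B^{0,a})_{a\in A'}$, and $B^k$ by independent Brownian motions $(B^{k,a})_{a\in A'_k}$. Consider the uncontrolled data
\begin{gather*}
\tilde b=\sum_{a\in A'}\gamma_a^2\,b(\cdot,a),\qquad\tilde f=\sum_{a\in A'}\gamma_a^2\,f_\eps(\cdot,a),\\
\tilde\sigma_0=\big(\gamma_a\sigma_0(\cdot,a)\big)_{a\in A'},\qquad\tilde\sigma_k=\big(\gamma_{k,a}\sigma_k(\cdot,a)\big)_{a\in A'_k},\qquad\tilde\sigma_c=\sigma_c .
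\end{gather*}
They satisfy (A), with a supremum bound independent of $R$. Let $\tilde\Lc$ be the corresponding operator.

Given $\xi'\in\Xi$, let each agent $k$ use an additional independent label to choose the action $a$ with probability $\gamma_{k,a}^2(\mu^k[\xi'])$. This is a decision rule $\fa'$ for a representative equivalent to $\xi'$. By (A), each term of \eqref{Lbeta} involves only the actions of one scenario, or the action of one clone, or no action. Averaging over the additional labels therefore gives $\Lc^{\fa'}\varphi=\tilde\Lc\varphi$. Hence every test function satisfies
\begin{equation}\label{Dom}
H[\varphi](r,\xi')\geq\tilde\Lc\varphi(r,\xi')+\E[\tilde f(\xi',\mu[\xi'])]-\eps\bw(\xi').
\end{equation}

\medskip\noindent\textsc{Substep II-d.} \emph{Comparison with the closed-loop reward.} Let $\tilde X$ be the closed-loop process started at $\xi^R$, and put
\[
\tilde J_R=\E\bigg[\int_0^{s-t}\tilde f(\tilde X_r,\mu[\tilde X_r])\,dr+\Psi([\tilde X_{s-t}])\bigg].
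\]
Let $(D_n)$ be a spread sequence of designs, as defined in Appendix \ref{S:A1}. On $D\times D_n$, let two pairs be $\sim_k$-related when both their components are. This gives a spread sequence of designs, in which each fibre $D\times\{e'\}$ is a copy of $D$. Let $\hat g_n$ be the average of $\psi$ over these fibres. The functions $\hat g_n$ are bounded and Lipschitz for $|\cdot|_{D\times D_n}$, uniformly in $n$, and $\E[\hat g_n(\xi'^{D\times D_n})]=\Psi(\xi')$.

Apply Lemma \ref{L:Super} on $[0,s]$ to the closed-loop system, first with rewards $(\tilde f,\hat g_n)$ and then with $(-\tilde f,-\hat g_n)$. There is no control, so the two finite-dimensional values are opposite. Changing the sign of the second test function, we obtain bounded test functions $\varphi_+$ and $\varphi_-$ with
\[
\pm\big(\partial_t\varphi_\pm+\tilde\Lc\varphi_\pm+\E[\tilde f]\big)\leq\eps\bw,\qquad|\varphi_+-\varphi_-|\leq2\eps,\qquad|\varphi_\pm(s,\cdot)-\Psi|\leq\eps .
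\]
By \eqref{Verif} for the closed-loop system, $\tilde J_R\leq\varphi_+(t,\xi^R)+C\eps\bw(\xi^R)$. By \eqref{SW}, \eqref{Dom} and Lemma \ref{L:Max}(ii), $u_2\geq\varphi_--2C_0\eps\bw$. Therefore
\begin{equation}\label{Closed}
u_2(t,\xi^R)\geq\tilde J_R-C\eps\bw(\xi^R),
\end{equation}
where $C$ is independent of $R$ and $\eps$.

\medskip\noindent\textsc{Substep II-e.} \emph{The closed loop follows $\fa$.} The coefficients are bounded uniformly in $R$, so the event $\mathcal B=\{\sup_{r\leq T}|\tilde X_r-\xi^R|>R\}$ has probability at most $Ce^{-cR^2}$. Outside $\mathcal B$ we have, for all $r$,
\[
\chi_{k,a}(\tilde X_r)=1_{\{\tilde U\leq p,\ \fa_k=a\}} .
\]
Thus $\mu^k[\tilde X_r]\in S_{k,\fa_k}$ as soon as $\P(\mathcal B\,|\,\omega_k,\omega_c)\leq p/4$. By Markov's inequality, the identities $\gamma_{k,a}(\mu^k[\tilde X_r])=1_{\fa_k=a}$ hold for all $k,a,r$, outside an event of probability at most $Ce^{-cR^2}/p$. This tends to $0$ as $R\to\infty$.

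Realize $X$ with the Brownian motions $B^0=B^{0,\fa}$ and $B^k=B^{k,\fa_k}$. Given all the labels these are independent Brownian motions, and $B^k$ is a function of the coordinates of agent $k$. So neither the beliefs nor the laws of the samples of $X$ are affected. Then $X$ solves the closed-loop equation with $\gamma_{k,a}$ replaced by $1_{\fa_k=a}$. The Lipschitz constants of this equation are those of $\kappa$. The process $\tilde X$ solves the same equation up to a bounded perturbation, supported by the exceptional event above. By \eqref{Stab}, $\sup_r\|\tilde X_r-X_r\|\to0$ as $R\to\infty$. Hence
\[
\tilde J_R\to\E\bigg[\int_0^{s-t}f_\eps(X_r,\mu[X_r],\fa)\,dr+\Psi([X_{s-t}])\bigg].
\]
We let $R\to\infty$ in \eqref{Closed}, use \eqref{SW} and \eqref{Mom}, and let $\eps\to0$. This proves \eqref{OneStep}.
\end{proof}

\begin{Corollary}[Uniqueness]\label{C:Uniq}
Under Assumptions (A) and (B), the value function $v$ is the only viscosity solution of \eqref{HJB}.
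\end{Corollary}
\begin{proof}
Combine Theorems \ref{T:Exist} and \ref{T:Comp}.
\end{proof}

\begin{Corollary}[Duality]\label{C:Dual}
The value $v(t,\xi)$ is the infimum of $\psi(t,\xi)$ over the test functions $\psi$ with $\partial_t\psi+H[\psi]\leq0$ and $\psi(T,\cdot)\geq G$.
\end{Corollary}
\begin{proof}
Every such $\psi$ dominates $v$, by \eqref{Verif}. Conversely, take $\psi=\varphi+\eps e^{(C_1+2)(T-t)}\bw$, with $\varphi$ as in Corollary \ref{C:Super} and $C_1$ as in the proof of Lemma \ref{L:Max}.
\end{proof}

\appendix
\section{Finite-dimensional approximations of the value function}\label{S:App}

\subsection{Cloned control problems and smooth supersolutions}\label{S:A1}

Let $D$ be a design. We write $\langle\cdot\rangle$ for the average over $e\in D$, and $|x|_D^2=\langle|x_e|^2\rangle$. For $x\in(\R^d)^D$, let $\hat\mu_e(x)$ be the vector of the empirical measures of $x$ over the $\sim_k$-classes of $e$, for $k=1,\dots,K,c$. Let $A_D$ be the set of $a\in A^D$ whose $k$-th component is constant on each clone of agent $k$. Put
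\[
\hat\kappa_e(x,a)=\kappa(x_e,\hat\mu_e(x),a_e),\qquad\hat f(x,a)=\langle f(x_e,\hat\mu_e(x),a_e)\rangle,\qquad\hat g(x)=\langle g(x_e,\hat\mu_e(x))\rangle .
\]
The \emph{cloned problem} is
\[
v_D(t,x)=\sup_\alpha\E\bigg[\int_0^{T-t}\hat f(X_s,\alpha_s)\,ds+\hat g(X_{T-t})\bigg],\qquad dX_e=\hat\kappa_e(X,\alpha)\,d\bB_e,\quad X_0=x,
\]
where $\alpha$ is $A_D$-valued and adapted to \emph{all} the noises. This is a classical control problem. We use two standard facts about such problems \cite[Chapter 3]{K80}: the dynamic programming principle, and the sufficiency of piecewise constant controls. Since
\[
\big\langle\Wc_2(\hat\mu^k_e(x),\hat\mu^k_e(y))^2\big\rangle\leq|x-y|_D^2,
\]
Proposition \ref{P:SDE} and Remark \ref{R:Bdd} hold for the cloned problem, after averaging over $e$, with constants independent of $D$.

Let $\size(D)$ be the size of the largest clone and $\num(D)$ the total number of clones, both divided by $|D|$. Let
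\[
\disc(D)=\sup_\chi\Big|\Big\langle\prod_{k=1}^K\chi_k\Big\rangle-\prod_{k=1}^K\langle\chi_k\rangle\Big|,
\]
where $\chi_k\colon D\to[-1,1]$ is constant on the clones of agent $k$. A sequence of designs is \emph{spread} if $\size$ and $\num$ tend to $0$. It is \emph{quasirandom} if $\disc$ also tends to $0$.

Quasirandom sequences exist. Draw $\lfloor n^{3/2}\rfloor$ independent uniform points of $\{1,\dots,n\}^K$, and relate two of them by $\sim_k$ when their $k$-th coordinates agree. Apply Hoeffding's inequality and a union bound over the $2^{Kn}$ choices of signs. With probability close to one, every $\langle\prod_k\chi_k\rangle$ is then within $O(n^{-1/4})$ of the average of $\prod_k\chi_k$ over the full cube. This bounds both $\disc$ and $\size$. The expected number of pairs that agree in two coordinates is $O(n)$, and we delete these points.

\begin{Lemma}\label{L:LLN}
If $(D_n)$ is spread, there are $\epsilon_n\to0$ such that, for all $\xi\in\Xi$,
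\[
\E\big\langle\Wc(\hat\mu_e(\xi^{D_n}),\mu[\xi]_e)^2\big\rangle\leq\epsilon_n\bw(\xi).
\]
\end{Lemma}
\begin{proof}
Let $\hat\nu$ be the empirical measure of finitely many variables of law $\nu$, and suppose that all but a fraction $p$ of the ordered pairs are independent. Cut $[-R,R]^d$ into cubes $Q$ of diameter at most $\delta$, and match as much mass as possible within each cube. This gives
\[
\Wc_2(\hat\nu,\nu)^2\leq\delta^2+2dR^2\sum_Q|\hat\nu(Q)-\nu(Q)|+2\int_{|x|>R}|x|^2\,d(\hat\nu+\nu).
\]
Since $\E|\hat\nu(Q)-\nu(Q)|\leq\sqrt p$, we get $\E[\Wc_2(\hat\nu,\nu)^2]\leq\epsilon(p)\nu(w)$, where the function $\epsilon$ is bounded and $\epsilon(0+)=0$.

For $k=c$ we apply this with $p\leq K\size(D_n)$. For $k\leq K$, the scenarios of a clone share no other clone. Given its label, they are therefore independent with law $\mu^k[\xi]$, and $p$ is the inverse of the size of the clone. The average of this $p$ over $e$ is at most $\num(D_n)$.
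\end{proof}

\begin{Lemma}\label{L:Super}
Let $f$ be bounded and Lipschitz, and let $(D_n)$ be spread. Let $\hat g_n$ be functions on $(\R^d)^{D_n}$ which are bounded and Lipschitz for $|\cdot|_{D_n}$, uniformly in $n$. Let $v_n$ be the value of the cloned problem with terminal reward $\hat g_n$. For every $\eps>0$ and all large $n$, there is a bounded test function $\varphi$ such that, on $[0,T]\times\Sc$,
\[
\partial_t\varphi+H[\varphi]\leq\eps\bw,\qquad\big|\varphi(t,\xi)-\E[v_n(t,\xi^{D_n})]\big|\leq\eps .
\]
\end{Lemma}
\begin{proof}
\emph{Step I. Penalized problem.} Write $D=D_n$, and let $\mathcal K$ be a closed ball containing the range of $\kappa$. We let the planner choose the coefficients as well. The controls are $(a,\beta)\in A_D\times\mathcal K^D$, the dynamics is $dX_e=\beta_e\,d\bB_e$, and the running reward is
\[
f^\Lambda(x,a,\beta)=\hat f(x,a)-\Lambda|\beta-\hat\kappa(x,a)|_D^2 .
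\]
Let $v^\Lambda$ be the value, which is defined for all $t\leq T$. The choice $\beta=\hat\kappa(X,\alpha)$ gives $v^\Lambda\geq v_n$. If $r^2=\E\int|\beta-\hat\kappa(X,\alpha)|_D^2\,ds$, then by \eqref{Stab} the reward is at most $v_n+Cr-\Lambda r^2$. So we can fix $\Lambda$, independently of $n$, such that $0\leq v^\Lambda-v_n\leq\eps/2$ on $[0,T]\times(\R^d)^D$.

\emph{Step II. Smoothing.} The function $v^\Lambda$ is bounded and uniformly continuous on $[-1,T]\times(\R^d)^D$. For constant $(a,\beta)$, dynamic programming gives
\[
v^\Lambda(t,x)\geq\E\bigg[\int_0^hf^\Lambda(x+\beta\bB_s,a,\beta)\,ds+v^\Lambda(t+h,x+\beta\bB_h)\bigg].
\]
The increments $\beta\bB_s$ do not depend on $(t,x)$, so this inequality is preserved by convolution. Convolve $v^\Lambda$ with a smooth kernel of small support that uses only earlier times. Then apply It\^o's formula and let $h\to0$. As $f^\Lambda$ is Lipschitz in $x$, uniformly in $(a,\beta)$, we obtain a smooth $\phi$ with bounded derivatives such that, for all $(a,\beta)$,
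\[
|\phi-v^\Lambda|\leq\eps/2,\qquad\partial_t\phi+L^\beta\phi+f^\Lambda(\cdot,a,\beta)\leq\eps/2 .
\]

\emph{Step III. Sampling.} Put $\varphi(t,\xi)=\E[\phi(t,\xi^D)]$. Given any $\xi\in\Xi$ and any decision rule $\fa$, insert $x=\xi^D$, $a=\fa^D\in A_D$ and $\beta=\kappa(\xi,\mu[\xi],\fa)^D$, and take expectations. By Lemma \ref{L:LLN},
\[
\partial_t\varphi+\Lc^\fa\varphi+\E[f(\xi,\mu[\xi],\fa)]\leq\eps/2+C\big(\Lambda\epsilon_n\bw+\sqrt{\epsilon_n\bw}\big).
\]
For large $n$, the right-hand side is at most $\eps\bw$.
\end{proof}

\subsection{Discretization, uniformly in the number of clones}

In this subsection the rewards are bounded and $A$ is finite.

Consider a probability space with sub-$\sigma$-algebras $\Gc^1,\dots,\Gc^K,\Gc^c$, and let $\mu[Y]$ denote the conditional laws of $Y$ given them. For the original problem the space is $\Omega$, with $\Gc^k=\sigma(\omega_k,\omega_c)$ and $\Gc^c=\sigma(\omega_c)$. For a cloned problem it is the product of the underlying probability space with $D$, endowed with the uniform measure. There $\Gc^k$ is generated by the first factor and the $\sim_k$-class, so that $\mu[Y]=\hat\mu_e(Y)$. In both cases put
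\[
\tau^a=\int_0^\cdot1_{\alpha_r=a}\,dr,\quad M^{0,a}=\int_0^\cdot1_{\alpha_r=a}\,dB^0_r\quad(a\in A),\qquad M^{k,a}=\int_0^\cdot1_{\alpha^k_r=a}\,dB^k_r\quad(a\in A_k).
\]
By (A), the state equation is driven by these processes and by $B^c$, with uncontrolled coefficients. Cut the horizon into $N$ equal intervals, and let $\theta_j$ list the increments of all these processes over the $j$-th one. Freezing the state on each interval gives a scheme and a reward of the form
\[
Y_j=Y_{j-1}+F(Y_{j-1},\mu[Y_{j-1}])\theta_j,\qquad P(\Theta)=\E\bigg[\sum_{j=1}^NF_0(Y_{j-1},\mu[Y_{j-1}])\theta_j+g(Y_N,\mu[Y_N])\bigg].
\]
Here $F$ and $F_0$ are bounded and Lipschitz, and $\Theta=(Y_0,\theta_1,\dots,\theta_N)$ is the \emph{input}. These formulas make sense for any square-integrable input. We write $|\cdot|_1$ for the $\ell^1$ norm of a signed measure on a finite set.

\begin{Lemma}\label{L:Scheme}
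The following estimates are uniform in the probability space and the control.
\begin{enumerate}[\upshape(i)]
\item The reward of the control differs from $P(\Theta)$ by at most $CN^{-1/2}$.
\item Fix $N$ and a bound for the $L^4$ norms of the $\theta_j$. Then $P(\Theta')-P(\Theta)\to0$ uniformly as $\|\Theta'-\Theta\|\to0$.
\item Let $\Gc^c$ be trivial. Let $\zeta=(\zeta^0,\dots,\zeta^K)$ take values in a finite set $Z=Z_0\times\dots\times Z_K$, with $\zeta^k$ measurable for $\Gc^k$ when $k\geq1$. Let $\Theta=\theta(\zeta)$ with $|\theta|\leq L$. Let $\pi$ be the law on $Z$ built from a product $\pi^1\otimes\dots\otimes\pi^K$ and a kernel to $Z_0$. For every $z^k$, let $\pi(\cdot|z^k)$ be obtained by replacing $\pi^k$ by $\delta_{z^k}$. Let $P_\pi$ be the reward of the scheme with input $\theta$ on $(Z,\pi)$, with the $\sigma$-algebras generated by the coordinates. If
\begin{equation}\label{TV}
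|\Law(\zeta)-\pi|_1\leq\eta,\qquad\E\big|\Law(\zeta\,|\,\Gc^k)-\pi(\cdot|\zeta^k)\big|_1\leq\eta\quad(1\leq k\leq K),
\end{equation}
then $|P(\Theta)-P_\pi|\leq C_{N,L}\sqrt\eta$, where $C_{N,L}$ does not depend on $Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Item (i) is the usual Euler estimate, based on \eqref{Wlip}.

For (ii), let $\Delta$ be the difference between the values of $F$ along the two schemes at step $j-1$. As $F$ is bounded, $\|\Delta\|_{L^4}\leq C\|\Delta\|^{1/2}$. Hence
\[
\|Y_j-Y_j'\|\leq\|Y_{j-1}-Y'_{j-1}\|+C\|\theta_j-\theta_j'\|+C\|\theta_j\|_{L^4}\|Y_{j-1}-Y'_{j-1}\|^{1/2}.
\]
We conclude by induction, treating the reward in the same way.

For (iii), let $y_j(z)$ be the scheme on $(Z,\pi)$, and let $\nu_j^k(z^k)$ be its law under $\pi(\cdot|z^k)$. These are defined for every $z$, and $|y_j|\leq C_{N,L}$. Passing through $\Law(y_j(\zeta)\,|\,\Gc^k)$, we find
\[
\big\|\Wc_2(\mu^k[Y_j],\nu_j^k(\zeta^k))\big\|\leq\|Y_j-y_j(\zeta)\|+C_{N,L}\sqrt\eta ,
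\]
and likewise for $k=c$. By induction, $\|Y_j-y_j(\zeta)\|\leq C_{N,L}\sqrt\eta$. The claim follows from this and the first bound in \eqref{TV}.
\end{proof}

\begin{Lemma}\label{L:Tapes}
Fix $t<T$ and $\eps>0$. For all large $N$, with $\delta=(T-t)/N$, the following holds for every design $D$ and every $\xi$. There is a realization of the cloned system started at $\xi^D$, with a filtration $(\Hc_j)_{j\leq N}$, such that:
\begin{enumerate}[\upshape(a)]
\item the labels are $\Hc_0$-measurable, and on $[j\delta,(j+1)\delta)$ the control is constant and $\Hc_j$-measurable;
\item the Brownian increments within $[j\delta,(j+1)\delta]$ are $\Hc_{j+1}$-measurable and independent of $\Hc_j$;
\item $\Hc_j\subset\sigma(\vartheta,B^c|_{[0,j\delta]})$, for a random element $\vartheta$ independent of $B^c$;
\item the expected reward is at least $\E[v_D(t,\xi^D)]-\eps$.
\end{enumerate}
\end{Lemma}
\begin{proof}
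\emph{Step I. Tapes.} Take an $\eps/2$-optimal control $\alpha$ for the initial condition $\xi^D$. We choose it constant on the intervals of some fine grid, which may depend on $D$, and given by functions of the labels and of the past noises. Call \emph{channel} a class $i$ of one of the relations $\sim_0,\dots,\sim_K$, and let $B^i$ be its Brownian motion. Let $\alpha^i$ be the action of $i$ if $i$ is a clone, and $\alpha^i=\alpha_e$ if $i$ is the $\sim_0$-class $\{e\}$. Put
\[
\tau^{i,a}=\int_0^\cdot1_{\alpha^i_r=a}\,dr,\qquad M^{i,a}=\int_0^\cdot1_{\alpha^i_r=a}\,dB^i_r .
\]
Take independent Brownian motions $W^{i,a}$, the \emph{tapes}. Recursively along the fine grid, define $B^i_s=\sum_aW^{i,a}(\tau_s^{i,a})$. Each step reads unused pieces of the tapes, so the $B^i$ are independent Brownian motions. This realizes the \emph{old} system, with $M^{i,a}=W^{i,a}(\tau^{i,a})$.

\emph{Step II. The new system.} It has the same labels and the same $B^c$. Put $\varrho=\delta^{1/4}$ and $s_0=0$. For $j\geq1$ let $s_j$ be uniform on $[(j-1)\delta,j\delta)$, independently of everything else. At stage $j$, first run the old system up to time $j\delta$. The \emph{head} of a tape is then the larger of $\varrho$ and the furthest point read so far by either system. On $[j\delta,(j+1)\delta)$ the new control is $\tilde\alpha=\alpha_{s_j}$. The new noise $\tilde B^i$ copies the increments of the tape $W^{i,\tilde\alpha^i}$ over the interval of length $\delta$ that starts at its head.

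Let $\Hc_j$ be generated by the labels, $s_0,\dots,s_j$, $B^c|_{[0,j\delta]}$, and the tapes up to their heads at stage $j$. The heads take finitely many values. The event that they take given values depends on the tapes only up to those values. So what lies beyond the heads is Brownian and independent of $\Hc_j$. This proves (a) and (b). Property (c) holds with $\vartheta$ made of the labels, the tapes and the $s_j$.

\emph{Step III. The two systems are close.} Given the old system, the variables
\[
\delta1_{\alpha^i_{s_j}=a}-\big(\tau^{i,a}_{j\delta}-\tau^{i,a}_{(j-1)\delta}\big),\qquad j\geq1,
\]
are independent, centered and bounded by $\delta$. Doob's inequality gives $\E\sup_s|\tilde\tau^{i,a}_s-\tau_s^{i,a}|^2\leq C\delta$. For each channel $i$, we therefore have $\sup_{s,a}|\tilde\tau_s^{i,a}-\tau_s^{i,a}|\leq\varrho$ outside an event of probability $C\delta^{1/2}$. When this holds, the old system never overtakes the new one on the tapes of $i$. The new system then reads consecutive pieces starting from $\varrho$, so that
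\[
\tilde M^{i,a}_s=W^{i,a}(\varrho+\tilde\tau^{i,a}_s)-W^{i,a}(\varrho),\qquad M^{i,a}_s=W^{i,a}(\tau_s^{i,a}).
\]
We use the modulus of continuity of $W^{i,a}$ on this event, and fourth moments on its complement. It follows that $\sup_s\|\tilde M_s^{i,a}-M_s^{i,a}\|\to0$ as $\delta\to0$, uniformly in $D$, $i$ and $\alpha$.

Finally, compare both systems with their schemes with $N_0$ steps. By Lemma \ref{L:Scheme}(i) and (ii), their rewards differ by at most $CN_0^{-1/2}+o(1)$ as $\delta\to0$. Choosing first $N_0$ and then $N$ gives (d).
\end{proof}

\subsection{Convergence of the cloned problems}

\begin{Theorem}\label{T:Conv}
Let Assumptions (A) and (B) hold, and let $(D_n)$ be quasirandom. For every $t\in[0,T]$ and $\xi\in\Xi$,
\[
V(t,\xi)=\lim_{n\to\infty}\E\big[v_{D_n}(t,\xi^{D_n})\big].
\]
\end{Theorem}
\begin{proof}
By Remark \ref{R:Bdd} we may assume bounded rewards. Lemma \ref{L:LLN} gives
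\begin{equation}\label{Term}
\big|\E[\hat g(\xi'^{D_n})]-G(\xi')\big|\leq C\sqrt{\epsilon_n\bw(\xi')},\qquad\xi'\in\Xi,
\end{equation}
which settles the case $t=T$. Lemma \ref{L:Super}, \eqref{Term} and \eqref{Verif} give $V(t,\xi)\leq\liminf_n\E[v_{D_n}(t,\xi^{D_n})]$. It remains to bound the upper limit.

\emph{Step I. Reduction to finitely many marks.} By \eqref{Stab}, both sides are Lipschitz in $\xi\in L^2$, uniformly in $n$. They also change uniformly little if each $A_k$ is replaced by a fine net. So we may assume that $A$ is finite and that $\xi$ depends only on the first $l$ binary digits of each label.

Fix $\eps>0$. Take $N\geq\eps^{-2}$ as in Lemma \ref{L:Tapes}, and consider the system that it provides on $D=D_n$. Let $q$ be a map with finite range, and replace each Brownian increment $\Delta_jB$ over $[j\delta,(j+1)\delta]$ by $q(\Delta_jB)$. By Lemma \ref{L:Scheme}(i) and (ii), we can choose $q$ so that the reward of the rounded scheme is within $C\eps$ of the true reward. This holds for every control that is constant on the grid, in the original problem and in all the cloned ones.

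The rounded input is a bounded function of $\gamma=(q(\Delta_jB^c))_j$ and of the \emph{marks}
\begin{align*}
\zeta^0&=\big(\text{first $l$ digits of }U^0,\ q(\Delta_0B^0),\dots,q(\Delta_{N-1}B^0)\big),\\
\zeta^k&=\big(\text{first $l$ digits of }U^k,\ \alpha^k_0,\ q(\Delta_0B^k),\dots,\alpha^k_{(N-1)\delta},\ q(\Delta_{N-1}B^k)\big).
\end{align*}
They lie in a finite set $Z$ that does not depend on $n$. Let $\pi^0$ be the law of $\zeta^0$, and let $\hat\pi^k=\langle\delta_{\zeta^k_e}\rangle$ be the empirical law of the marks of agent $k$. Let $\Gamma$ be the reward $P_\pi$ for the given $\gamma$ and for $\pi=\pi^0\otimes\hat\pi^1\otimes\dots\otimes\hat\pi^K$. It is a random variable. In the rest of the proof, $C'$ denotes constants that may depend on $\eps$ and $Z$, but not on $n$.

\emph{Step II. The cloned system earns at most $\E[\Gamma]$, up to small errors.} Put
\[
\Delta_n=\max_{z\in Z_0}\ \sup_\chi\Big|\Big\langle\big(1_{\zeta^0_e=z}-\pi^0(z)\big)\prod_{k=1}^K\chi_k(e)\Big\rangle\Big|,
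\]
with $\chi$ as in the definition of $\disc$. The variables $\zeta_e^0$ are independent with law $\pi^0$. The supremum is attained at one of the $2^{\num(D)|D|}$ choices of signs. Hoeffding's inequality therefore gives $\E[\Delta_n]\leq C'\sqrt{\num(D_n)}$. This bound covers all the $\chi$ at once, so it does not matter that the planner sees the hidden noises.

Fix a realization, and regard $\zeta$ as a random variable on $D$. For suitable signs $\chi_z$ that are constant on the clones of agent $k$,
\[
\Big\langle\big|\Law(\zeta\,|\,\Gc^k)-\pi(\cdot|\zeta^k)\big|_1\Big\rangle=\sum_{z\in Z}\Big\langle\chi_z1_{\zeta^k=z^k}\Big(1_{\zeta^0=z^0}\prod_{j\neq0,k}1_{\zeta^j=z^j}-\pi^0(z^0)\prod_{j\neq0,k}\hat\pi^j(z^j)\Big)\Big\rangle .
\]
Each term is at most $\Delta_n+\disc(D_n)$. The same argument bounds $|\Law(\zeta)-\pi|_1$. So \eqref{TV} holds with $\eta=|Z|(\Delta_n+\disc(D_n))$. Lemma \ref{L:Scheme}(iii) gives
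\begin{equation}\label{Up1}
\E[v_{D_n}(t,\xi^{D_n})]\leq\E[\Gamma]+C\eps+o(1).
\end{equation}

\emph{Step III. Decentralized agents can earn $\E[\Gamma]$, up to small errors.} Let $h_j$ be the part of a mark that precedes its $j$-th action $a_j$, and let $q_j$ be the entry that follows $a_j$. Let $p^k_j(\cdot|h)$ be the conditional law of $a_j$ given $h_j=h$ under $\hat\pi^k$; if $h$ has no mass, take a fixed action. This kernel is $\Hc_j$-measurable. By Lemma \ref{L:Tapes}(c), it is a function of $\vartheta$ and $B^c|_{[0,j\delta]}$.

For each fixed $\vartheta$ we define a control $\alpha^\vartheta$ on $\Omega$. At time $j\delta$, agent $k$ computes $p_j^k$ from the public path. He then draws his action from $p_j^k(\cdot|h_j)$, where $h_j$ is his own history, using the digits of $U^k$ beyond the $l$-th for the draw. Given $\omega_c$, the marks are independent with laws $\pi^0,\tilde\pi^1,\dots,\tilde\pi^K$.

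The laws $\tilde\pi^k$ and $\hat\pi^k$ have the same action kernels. Replacing the other kernels one at a time, we get
\[
|\tilde\pi^k-\hat\pi^k|_1\leq|\hat\pi^k_{h_0}-\text{uniform}|_1+\sum_j\big|\hat\pi^k_{(h_j,a_j,q_j)}-\hat\pi^k_{(h_j,a_j)}\otimes\Law(q(\Delta_jB^k))\big|_1,
\]
where subscripts denote marginals. Each coordinate of the $j$-th term is a sum over the clones $i$ of agent $k$. Given $\Hc_j$, its summands are independent and centered, by Lemma \ref{L:Tapes}(b), and bounded by $|i|/|D|$. Its variance is thus at most $\size(D)$. The first term is handled in the same way. Hence $\E|\tilde\pi^k-\hat\pi^k|_1\leq C'\sqrt{\size(D_n)}$.

Given $\vartheta$ and $\omega_c$, the marks of $\alpha^\vartheta$ satisfy \eqref{TV} for the same $\pi$ as before, with $\eta=\sum_k|\tilde\pi^k-\hat\pi^k|_1$. We apply Lemma \ref{L:Scheme}(iii) and average over $\omega_c$ and $\vartheta$:
\[
\E[\Gamma]\leq\E[J(t,\xi,\alpha^\vartheta)]+C\eps+o(1)\leq V(t,\xi)+C\eps+o(1).
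\]
Together with \eqref{Up1}, this completes the proof.
\end{proof}

\begin{Corollary}\label{C:Super}
For every $\eps>0$ and $(t,\xi)\in[0,T]\times\Sc$, there is a bounded test function $\varphi$ on $[0,T]$ such that
\[
\partial_t\varphi+H[\varphi]\leq\eps\bw,\qquad\varphi(T,\cdot)\geq G-\eps\bw,\qquad\varphi(t,\xi)\leq v(t,\xi)+\eps .
\]
\end{Corollary}
\begin{proof}
For bounded rewards, combine Lemma \ref{L:Super}, \eqref{Term} and Theorem \ref{T:Conv}. The truncation of Remark \ref{R:Bdd} changes $H$, $G$ and $v$ by at most $C\bw/j$, which gives the general case.
\end{proof}

\subsection{Cooperative $n$-player game with private signals}

We return to \eqref{Ex2}, with $(\xi_0,0)\in\Xi$. Take independent copies $(\omega_0^i,\omega_1^i)$, $i\leq n$, and a single $\omega_2$. Player $i$ chooses $\alpha^i$ adapted to his own label and signal $(U^{1,i},B^{1,i})$. His state $S^i$ solves the first equation of \eqref{Ex2}, with $\pi$ replaced by $\pi^n=\frac1n\sum_i\delta_{S^i}$. Let $\Q$ be the Girsanov measure under which the processes $B^{1,i}-\int h(S^i,\pi^n,\alpha^i)\,ds$ are Brownian motions. Let $v^n$ be the supremum, over all profiles $(\alpha^i)$, of the average expected reward under $\Q$. The proof below is a relative entropy argument of the kind used in \cite{Lacker}.

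\begin{Theorem}\label{T:nPlayer}
We have $v^n\to v(0,(\xi_0,0))$, where $v$ is the unique viscosity solution of \eqref{HJB} for the data of \eqref{Ex2}.
\end{Theorem}
\begin{proof}
Given a profile, let the representative player draw $i$ uniformly, using an additional label, and play $\alpha^i$. Call this control $\alpha$. By Theorem \ref{T:Inv}, the additional label does not change the value. Since $\sigma_c=0$, the signal $B^c$ plays no role, and symmetric profiles yield all the controls that matter. It therefore suffices to show that the reward of the profile is $J(0,(\xi_0,0),\alpha)+o(1)$, uniformly over profiles.

Let $\pi$ be the flow in \eqref{Ex2} under $\alpha$. Define $\tilde S^i$ and $\tilde\Q$ like $S^i$ and $\Q$, with $\pi$ in place of $\pi^n$. Under $\tilde\Q$ and given $\omega_2$, the players are independent, and the average of the laws of the $\tilde S^i_s$ is $\pi_s$. Let $\tilde{\mathrm d}_s$ be the distance between $\pi_s$ and the empirical measure of the $\tilde S_s^i$. The partition argument of Lemma \ref{L:LLN} gives $\E^{\tilde\Q}[\tilde{\mathrm d}_s^2]\leq\epsilon_n$, with $\epsilon_n\to0$ uniformly.

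Put $\Delta(s)=\int_0^s\E^\Q[\mathrm d(\pi^n_r,\pi_r)^2]\,dr$. The $B^{0,i}$ and $B^2$ are Brownian motions under $\Q$, so $\E^\Q|S_s^i-\tilde S_s^i|^2\leq C\Delta(s)$. By Girsanov's theorem, the relative entropy of $\Q$ with respect to $\tilde\Q$ up to time $s$ is then at most $Cn\Delta(s)$.

Let $\Phi$ be determined by time $s$, and suppose that it changes by at most $C/n$ when the coordinates of one player change. McDiarmid's inequality under $\tilde\Q(\cdot\,|\,\omega_2)$ and the entropy inequality give
\begin{equation}\label{Ent}
\E^\Q\big[(\Phi-\E^{\tilde\Q}[\Phi\,|\,\omega_2])^2\big]\leq C\big(\Delta(s)+1/n\big).
\end{equation}
The law of $\omega_2$ is the same under both measures. Taking $\Phi=\tilde{\mathrm d}_s$ therefore yields $\Delta'(s)\leq C(\Delta(s)+\epsilon_n+1/n)$, and so $\Delta(T)\to0$.

Now let $\Phi$ be the average realized reward computed from the $\tilde S^i$ and $\pi$. The reward of the profile is $\E^\Q[\Phi]+o(1)$, by the Lipschitz continuity of $f_0$ and $g_0$. By \eqref{Ent}, it equals $\E^{\tilde\Q}[\Phi]+o(1)$. Finally, $\E^{\tilde\Q}[\Phi]=J(0,(\xi_0,0),\alpha)$.
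\end{proof}

\end{document}
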